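\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\eu}{{\mathbf e}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\we}{\wedge}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sing}{\operatorname{Sing}}

\title{Varchenko--Givental Poisson brackets and a conjecture of Arnold}
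\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold conjectured that the Poisson bracket induced by a period map on the base of a versal
deformation is characterized by its ranks along the strata of the discriminant. We prove that
this fails whenever the Milnor number is at least $4$. For $A_4$ we give the formal classification
of brackets with the correct ranks: they depend on a function of two variables. For all simple
singularities we prove a corrected characterization.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. Functions and tensors are holomorphic, unless they are called formal
or polynomial.

This paper is about the Poisson brackets that Varchenko and Givental attached to hypersurface
singularities (see \cite{VG} and \cite[Ch.\ 15]{AGV}). Let $f:(\C^n,0)\to(\C,0)$, with $n=2k+2$,
have an isolated critical point of Milnor number $\mu\ge 2$. Let
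$F=f+\sum\la_i\varphi_i$, where $\varphi_1,\ldots,\varphi_\mu=1$ is a basis of the Milnor
algebra. We denote by $\La$ the base of this deformation and by $\Si\subset\La$ the
discriminant. The middle homology groups of the fibers $X_\la=\{F(\cdot,\la)=0\}$ form a local
system $H$ on $\La\setminus\Si$, with a skew intersection form. An $(n-1)$-form $\omega$ has periods
\begin{equation}\label{periods-eq}
I_\ga=\pa_{\la_\mu}^k\int_\ga\omega,\qquad \ga\in H.
\end{equation}
Their Jacobian is holomorphic on $\La$, and the period map is called infinitesimally
nondegenerate if the Jacobian is nonzero at $0$. In this case the rule
$\{I_\ga,I_{\ga'}\}=\ga\cdot\ga'$ defines a Poisson bracket which extends across $\Si$.
We call it a {\it VG bracket}. Two germs of brackets are {\it equivalent} if they differ by an
automorphism of the germ $(\La,\Si,0)$.

The discriminant is stratified by the singularities of $X_\la$, and a VG bracket is in a special
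position with respect to the strata. For example, the self-intersection stratum $\Si_{2A_1}$,
where $X_\la$ has exactly two nodes, is coisotropic. By the {\it ranks} of a bracket at a point of
a stratum we mean three numbers: the dimension of the symplectic leaf, the dimension of the
intersection of the tangent spaces to the leaf and to the stratum, and the rank of the symplectic
form on this intersection.

For $A_3$ the discriminant is the swallowtail, and Arnold observed that a generic bracket whose leaf
contains the line of self-intersections is equivalent to the VG bracket. He conjectured that in
general VG brackets are characterized, up to equivalence, by conditions on the ranks
\cite[App.\ 14]{Ar}. For $A_4$ he proposed the condition that $\Si_{2A_1}$ be Lagrangian,
allowing that the ranks on other strata might also matter. Our first result disproves the
conjecture in all cases beyond the swallowtail. Let $\II$ be the ideal of $\Sing\Si$.

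\medskip

\noindent
{\bf Theorem A}.
{\it Let $\Pi$ be a VG bracket of a singularity with $\mu\ge 4$, and let $N\ge 1$. There is a germ
of a Poisson bracket $\Pi'$, with the same symplectic leaves as $\Pi$ and with
$\Pi'\equiv\Pi \bmod \II^N$, which is not equivalent to any VG bracket.}

\medskip

The brackets $\Pi$ and $\Pi'$ have the same ranks at every point. Indeed, they are equal along
$\Sing\Si$, and on a stratum of codimension at most one the ranks are determined by the leaves.
Thus even conditions on jets of a fixed order along $\Sing\Si$ do not repair the conjecture.

For $A_4$ we can measure the failure exactly. Here $\La$ is the space of polynomials
$x^5+\la_1x^3+\la_2x^2+\la_3x+\la_4$, on which $\C^*$ acts with weights $2,3,4,5$, and the VG
bracket is given by a symplectic form $\si_0$ of weight $7$. Once $\Si_{2A_1}$ is Lagrangian, the
remaining rank conditions hold automatically (see Remark \ref{ranks-rmk}).

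\medskip

\noindent
{\bf Theorem B}.
{\it For $A_4$ there are spaces $\NN_w$ of closed polynomial $2$-forms of weight $w$, restricting
to zero on $\Si_{2A_1}$, with
$$\sum_w \dim \NN_w\cdot t^w=\frac{t^{11}}{(1-t^2)(1-t^3)}$$
and with the following property. Every formal symplectic form for which $\Si_{2A_1}$ is Lagrangian
is formally equivalent to a form $\si_0+\sum_w\tau_w$ with $\tau_w\in\NN_w$. This normal form
is unique up to the action of the seventh roots of unity in $\C^*$.}

\medskip

We make no claim about convergence of the normalization. The polynomial normal forms already give
families of inequivalent holomorphic germs with arbitrarily many parameters.

For simple singularities one extra axiom restores uniqueness. We take $f$ quasihomogeneous and
the $\varphi_i$ monomial. The tangent cone to $\Si$ at $0$ is then the hyperplane $\la_\mu=0$.

\medskip

\noindent
{\bf Theorem C}.
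{\it Let $f$ be of type $A$, $D$ or $E$. A germ of a bivector field $\Pi$ on $\La$ is equivalent to
a VG bracket if and only if
\begin{itemize}
\item[(i)] $\Si_{2A_1}$ is coisotropic, i.e., $\Pi$ vanishes on its conormal spaces;
\item[(ii)] the vector $\Pi(d\la_\mu,\cdot)$ is nonzero at the origin;
\item[(iii)] $L_E\Pi=\Pi$ for some vector field $E$ tangent to $\Si$.
\end{itemize}}

\medskip

Note that the Jacobi identity is not assumed in Theorem C.

Let us indicate what was known. Varchenko and Givental \cite{VG} proved that all VG brackets of a
quasihomogeneous singularity are equivalent, and that the $\de$-constant stratum of an irreducible plane
curve singularity is Lagrangian. Varchenko \cite{V} studied period maps along the strata and described
the weight foliation on the discriminant of $A_4$. Cadman, Mond and van Straten \cite{CMS} showed that
the Severi strata are coisotropic and derived their equations from the symplectic form.
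In the converse direction, Givental \cite{G} showed that a quasihomogeneous Lagrangian variety
has no moduli of ambient symplectic structures. So the moduli in Theorem B arise because the whole
discriminant has to be preserved.

The invariant behind Theorem A is the holonomy of the characteristic foliation of $\Si$. For a VG
bracket, its holonomy along certain small loops near an $A_4$ point has order $5$, and a generic
perturbation destroys this relation. The singularity $D_4$, which does not deform to $A_4$,
requires a separate argument.

\section{Some facts about VG brackets}

A vector field is {\it logarithmic} if it is tangent to $\Si$. The branches of $\Si$ at $\la$
correspond to the singular points of $X_\la$. The multiplicity of a branch is the Milnor number
of the singular point, and the kernel of the differential of its normalization has dimension equal to
the corank. Hence local automorphisms of $(\La,\Si)$ preserve the strata
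$\Si_{2A_1}$, $\Si_{A_1A_2}$, $\Si_{A_3}$ and $\Si_{A_4}$.

\subsection{Periods near the discriminant}

The facts in this subsection go back to \cite{VG} and \cite{V}. We prove them in the form
that we need.

A {\it system of periods} is a $\C$-linear map of sheaves $\ga\mapsto I_\ga$ from $H$ to
$\OO_{\La\setminus\Si}$ such that near every smooth point of $\Si$, with local equation $u$ and
vanishing cycle $\de$, one has
\begin{equation}\label{log-eq}
I_\de\in u\OO,\qquad I_\ga-\kappa(\ga\cdot\de)I_\de\log u\in\OO.
\end{equation}
Here $\kappa=\pm1/2\pi i$, with the sign given by the Picard--Lefschetz formula.
The integrals of $\omega$ satisfy \eqref{log-eq}, with $\int_\de\omega\in u^{k+1}\OO$
(see \cite[Ch.\ 10]{AGV}). Differentiating $k$ times, we see that \eqref{periods-eq} is a
system of periods. We also use this notion on open subsets of $\La$.

\begin{lem}\label{field-lem}
The Jacobian of a system of periods $I$ is holomorphic on $\La$. Assume that it has no zeros (we
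then call $I$ nondegenerate). Then the bivector $\Pi$ given by
$\{I_\ga,I_{\ga'}\}=\ga\cdot\ga'$ is holomorphic on $\La$. For every system of periods $R$ there
is a unique logarithmic vector field $v$ with $v(I_\ga)=R_\ga$ for all $\ga$.
\end{lem}

\begin{proof}
The monodromy has determinant one and preserves the intersection form, so all these objects are
single-valued off $\Si$. By Hartogs' theorem it suffices to work near a smooth point of $\Si$.
Since $\mu\ge2$ and the Dynkin diagram is connected, $\de$ is not in the radical of $H$. Choose a
basis $\de,\de',\ga_3,\ldots,\ga_\mu$ with $\de'\cdot\de=1$ and $\ga_j$ orthogonal to $\de,\de'$.
Write $I_\de=ub$ and $I_{\de'}=\theta+\kappa I_\de\log u$. The form
$$dI_\de\we dI_{\de'}=dI_\de\we(d\theta+\kappa b\,du)$$
is holomorphic and equals $b\,du\we d\theta$ at the points of $\Si$. This proves the first assertion.

If $I$ is nondegenerate, then $b$ is invertible and we can take $u=I_\de$. The functions
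$u,\theta,I_{\ga_j}$ are then coordinates with constant brackets. The field $v$ takes on them the
holomorphic values
$$R_\de,\qquad (R_{\de'}-\kappa R_\de\log u)-\kappa R_\de,\qquad R_{\ga_j},$$
the first of which is divisible by $u$.
\end{proof}

\begin{lem}\label{coiso-lem}
For a nondegenerate system of periods, $\Si_{2A_1}$ is coisotropic.
\end{lem}

\begin{proof}
Near a point of this stratum, $\Si$ is a normal crossing divisor $u_1u_2=0$, with vanishing
cycles satisfying $\de_1\cdot\de_2=0$. By \eqref{log-eq} and Hartogs' theorem,
$I_{\de_i}\in u_i\OO$ and $I_\ga-\kappa\sum_i(\ga\cdot\de_i)I_{\de_i}\log u_i\in\OO$.
So every $dI_\ga$ grows at most logarithmically. If $dI_{\de_i}$ vanished at our point, the
Jacobian would tend to zero along a generic ray. Hence $I_{\de_1},I_{\de_2}$ generate the ideal of
the stratum, and their bracket is zero.
\end{proof}

\begin{lem}\label{split-lem}
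Let $\Pi$ come from a nondegenerate system of periods. Near a point $p\in\Si_{A_4}$ one has
$$(\La,\Si,\Pi)\simeq(\La'\times S,\ \Si'\times S,\ \Pi_{\La'}+\Pi_S).$$
Here $(\La',\Si')$ are the base and the discriminant for $A_4$, the bracket $\Pi_{\La'}$ comes from a
nondegenerate system of periods on $\La'$, and $\Pi_S$ is a constant bracket on $S=(\C^{\mu-4},0)$.
\end{lem}

\begin{proof}
The intersection form of $A_4$ is nondegenerate. So near $p$ we have an orthogonal decomposition
$H=H'\oplus H''$, where $H'$ is spanned by the cycles vanishing at $p$ and $H''$ is a constant local
system. The periods $s_1,\ldots,s_{\mu-4}$ of a basis of $H''$ are holomorphic at $p$.

A linear functional on $H''$, extended by zero on $H'$, is a system of periods. Lemma
\ref{field-lem} therefore gives logarithmic fields $v_j$ which kill $I|_{H'}$ and satisfy
$v_j(s_l)=\de_{jl}$. They commute, since they are constant in the coordinates given by the periods.
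Their flows give the product decomposition, with $\La'=\{s=s(p)\}$. The flows preserve the
stratum $\Si_{A_4}$, which is smooth of codimension $4$. So $\La'$ is transversal to it and is the base
of a miniversal deformation of $A_4$. The required system of periods is $I|_{H'}$.
\end{proof}

\subsection{Bivectors of lowest weight}

Here $f$ is simple. Let $W$ be its Weyl group, $\ft$ the reflection representation and $h$ the Coxeter
number. We use the classical identification $\La=\ft/W$ (see \cite[Ch.\ 3]{AGV}). Under it $\Si$
is the image of the mirrors, and the singularities of $X_\la$ are given by the type of the stabilizer
of a point over $\la$. The $\la_i$ become basic invariants of degrees
$2=d_1<d_2\le\dots<d_\mu=h$, with $\sum d_i=\mu(h+2)/2$.

Weights of tensors refer to the Euler field $\eu=\sum d_i\la_i\pa_{\la_i}$. The logarithmic fields
are exactly the images of the $W$-invariant vector fields on $\ft$ (see \cite{Ar76}). So each of
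them is of the form $c\eu+(\text{terms of positive weight})$.

\begin{lem}\label{linear-lem}
If $c\ne0$, such a field is taken to $c\eu$ by an automorphism of $(\La,\Si,0)$.
\end{lem}

\begin{proof}
Its lift to $\ft$ has linear part $c\cdot\id$. By Poincar\'e's theorem the lift is linearized by a
unique map tangent to the identity. By uniqueness this map commutes with $W$.
\end{proof}

\begin{prop}\label{lowest-prop}
The space of polynomial bivector fields of weight $w$ for which $\Si_{2A_1}$ is coisotropic is zero
for $w<-h-2$, and has dimension at most one for $w=-h-2$.
\end{prop}

\begin{proof}
We start with two counts. Normalize the roots by $(\alpha,\alpha)=2$, so that
$\sum_\beta(\beta,v)^2=2h(v,v)$, the sum being over all roots. Taking $v=\alpha$, we find that
a root lies in $h-2$ subsystems of type $A_2$. Next, fix a subsystem $A_2$ and project all roots to
its plane. The squared lengths add up to $4h$. The six roots of $A_2$ contribute $12$. Any other
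root with nonzero projection lies in a unique $A_3\supset A_2$, and each such $A_3$ contributes
$6\cdot\frac23=4$. So $A_2$ lies in $h-3$ subsystems of type $A_3$.

Let $\Xi$ be a bivector as in the statement, with $w\le -h-2$. We view it also as a rational
bivector on $\ft$. For an intersection of mirrors $Y$, with pointwise stabilizer $W_Y$, the space
$\ft/W$ is isomorphic to $(Y^\perp/W_Y)\times Y$ near a generic point of $Y$. We write $y$ for linear
coordinates on the second factor.

\medskip
\noindent
{\it Step 1.} Let $Y$ have type $A_2$, and let $p_2,p_3$ be the basic invariants of $W_Y$ on
$Y^\perp$. Then
$$\rho_Y=\Xi(dp_2,dp_3)|_Y$$
is a rational function of degree $w+5$, regular where the stabilizer equals $W_Y$. Its poles can lie
only on hyperplanes $Y'=\{\ell=0\}\subset Y$ of type $A_1A_2$ or $A_3$. In the first case $p_2,p_3$
are still among the local coordinates, so there is no pole.

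In the second case use the coefficients of $x^4+a_2x^2+a_3x+a_4$ as transversal coordinates. Terms
of $\Xi$ containing $\pa_y$ do not contribute to $\rho_Y$. By homogeneity, a term
$c_{ij}\pa_{a_i}\we\pa_{a_j}$ contributes a constant multiple of $c_{ij}\ell^{5-i-j}$.
On the stratum $\Si_{2A_1}=\{a_3=4a_4-a_2^2=0,\ a_2\neq 0\}$ we have
$\Xi(da_3,4da_4-2a_2da_2)=0$. Letting $a\to0$, we get $c_{34}(0,y)=0$. So $\rho_Y$ has at most a
simple pole along $Y'$.

Thus the product of $\rho_Y$ with $h-3$ fixed linear forms is a polynomial of degree $w+h+2$. It is
zero for $w<-h-2$ and constant for $w=-h-2$. All $Y$ of type $A_2$ are conjugate under $W$. So it remains to
show that $\Xi=0$ if all $\rho_Y$ vanish.

\medskip
\noindent
{\it Step 2.} Assume that they do. Let $\alpha$ be a root, and let $m$ be a linear function invariant
under the reflection in $\alpha$. Then
$$g=\Xi(d(\alpha^2),dm)|_{\alpha=0}$$
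is a rational function of degree $w+3$ on the mirror. Its poles can lie only on hyperplanes
$Y=\{\ell=0\}$ of type $2A_1$ or $A_2$.

In the first case the local coordinates are $\alpha^2,\beta^2,y$, for a root $\beta\perp\alpha$.
We have $\Xi(d(\alpha^2),d\beta)=\Xi(d(\alpha^2),d(\beta^2))/2\beta$, and the numerator vanishes on $Y$
because the stratum is coisotropic. So there is no pole.

In the second case the coefficient of $\pa_{p_2}\we\pa_{p_3}$ vanishes on $Y$, so it is $O(\ell^2)$ on the
mirror. It enters $g$ multiplied by a constant times $\ell^{-2}$. The terms
$\pa_{p_i}\we\pa_y$ contribute $O(\ell^{2-i})$. So the pole is at most simple.

Hence the product of $g$ with $h-2$ linear forms is a polynomial of degree $w+h+1<0$, and $g=0$.
It follows that $\Xi(d\alpha,dm)$ is regular at the generic point of the mirror, and so is $\Xi$ itself.
Therefore $\Xi$ is a polynomial bivector on $\ft$. Its weight is less than $-2$, so it is zero.
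\end{proof}

VG brackets exist for simple singularities: one can take $\omega=x_1dx_2\we\dots\we dx_n$.
Indeed, for $n=2$ the Jacobian has weight zero, and it is nonzero because the forms
$\varphi_i\,dx_1\we dx_2/df$ give a basis of the cohomology of the Milnor fiber. Adding two squares
to $f$ multiplies the periods \eqref{periods-eq} by a nonzero constant.

\begin{cor}\label{Pi0-cor}
For $w=-h-2$ the space in Proposition \ref{lowest-prop} is spanned by a Poisson bivector $\Pi_0$, and
$\Pi_0(d\la_1,d\la_\mu)$ is a nonzero constant. The bracket of any nondegenerate system of periods is
equivalent to $\Pi_0$.
\end{cor}

\begin{proof}
Let $I$ be such a system and $\Pi$ its bracket. Lemma \ref{field-lem} gives a logarithmic field
$E=c\eu+\dots$ with $E(I_\ga)=I_\ga$. Its divergence with respect to the holomorphic volume form
$dI_{\ga_1}\we\dots\we dI_{\ga_\mu}$ equals $\mu$. Evaluating at $0$, we get $c=2/(h+2)$. By Lemma
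\ref{linear-lem} we may assume that $E=c\eu$. Then the periods have weight $h/2+1$ and $\Pi$ has weight
$-h-2$. By Lemma \ref{coiso-lem}, $\Pi$ spans the space in question. Its nonzero multiples are equivalent
to each other under $\C^*$.

The vector field $\Pi(d\la_1,\cdot)$ has weight $-h$, so it is a constant multiple of $\pa_{\la_\mu}$.
Suppose that it is zero. Then at a point $p=(0,\ldots,0,\epsilon)\notin\Si$ we have $d\la_1=dI_\ga$ for
some $\ga$ in the radical of $H$. The function $I_\ga$ is holomorphic on $\La$, so
$\pa I_\ga/\pa\la_1$ is a polynomial of weight $h/2-1$. Since $0<h/2-1<h$, it vanishes at $p$,
a contradiction.
\end{proof}

\subsection{The characteristic foliation for $A_4$}\label{A4-sec}

Let $P=x^5+\la_1x^3+\la_2x^2+\la_3x+\la_4$ and $\pa_i=\pa_{\la_i}$. Tangent vectors to $\La$ are
polynomials of degree at most $3$. Let $\varepsilon_a$ be the covector of evaluation at $a$. If $a$ is a
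double root of $P$, then $\varepsilon_a$ is conormal to the corresponding branch of $\Si$. We can take
$$\Pi_0=3\pa_1\we\pa_4+\pa_2\we\pa_3+\la_1\pa_3\we\pa_4.$$
Indeed, this bivector has weight $-7$ and satisfies
$$\Pi_0(\varepsilon_a,\varepsilon_b)=\frac{(a-b)(P'(a)+P'(b))-2(P(a)-P(b))}{(a-b)^2},$$
which vanishes when $a\ne b$ are double roots. We denote by $\si_0$ the corresponding symplectic form.

The {\it characteristic foliation} of a smooth hypersurface $u=0$ is generated by the Hamiltonian field
of $u$, where this field is nonzero. By the above formula, the characteristic direction of $\Si$
at $P=(x-a)^2Q$ is $(x-a)Q'$. The normalization of $\Si$ is the map
$$\nu:\C^3\to\Si,\qquad (z,q,r)\mapsto (y-z)^2(y^3+qy+r),\quad\text{where } y=x+\tfrac25z,$$
and $z,q,r$ have weights $1,2,3$. On $\C^3$ the characteristic foliation is generated by
$$V=-(5z^2+\tfrac53q)\pa_z+(4zq+6r)\pa_q+(6zr-\tfrac43q^2)\pa_r,$$
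because differentiation with $x$ fixed gives $V(P)=2(z^3+qz+r)(y-z)(3y^2+q)$.
In the coordinates $z$, $\xi=q/z^2$, $\eta=r/z^3$ we have
\begin{equation}\label{V-eq}
\begin{gathered}
z^{-1}V=-(5+\tfrac53\xi)\,z\pa_z+\overline V,\\
\overline V=(14\xi+6\eta+\tfrac{10}3\xi^2)\pa_\xi+(21\eta+5\xi\eta-\tfrac43\xi^2)\pa_\eta.
\end{gathered}
\end{equation}
The map $\nu$ identifies the curve $\xi=\eta=0$ with $\Si_{A_1A_2}$, and a neighborhood of this curve with the
smooth branch of $\Si$ along this stratum.

\begin{lem}\label{leaves-lem}
There are coordinates $\xi_1=\xi-\frac67\eta+\dots$, $\xi_2=\eta+\dots$ at the origin of the
$(\xi,\eta)$-plane in which the characteristics near $\xi=\eta=0$ are the curves
\begin{equation}\label{leaf-eq}
z=\zeta^{-5},\qquad \xi_1=c_1\zeta^{14},\qquad \xi_2=c_2\zeta^{21}.
\end{equation}
\end{lem}

\begin{proof}
The foliation is generated by $z\pa_z-\overline V/(5+\frac53\xi)$. The second summand is a vector field on
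the plane with eigenvalues $-14/5$ and $-21/5$ at the origin. They lie in the Poincar\'e domain and have no
resonances, so this field is linearizable.
\end{proof}

Combining this with Lemma \ref{split-lem} and Corollary \ref{Pi0-cor}, we get a property of
VG brackets that is invariant under equivalence.

\begin{cor}\label{hol-cor}
Let $\Pi$ be a VG bracket of any singularity, and let $p\in\Si_{A_4}$. Consider the characteristic
foliation of the smooth branch of $\Si$ along $\Si_{A_1A_2}$. If a loop lies in a leaf, is contained in
$\Si_{A_1A_2}$ and is sufficiently close to $p$, then the fifth power of its holonomy is the identity. \qed
\end{cor}

The next lemma will be needed for Theorem B.

\begin{lem}\label{integral-lem}
Every polynomial $g$ with $Vg=0$ is constant.
\end{lem}

\begin{proof}
We may assume that $g\ne0$ is weighted homogeneous. The irreducible polynomial $D=4q^3+27r^2$ satisfies
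$VD=12zD$. Write $g=D^mg_1$ with $g_1$ not divisible by $D$. Then $Vg_1=-12mzg_1$.

The field $\overline V$ vanishes at the point $(\xi_0,\eta_0)=(-147/25,-686/125)$ of the curve
$4\xi^3+27\eta^2=0$. Its linear part there is
$$\begin{pmatrix}-126/5&6\\-294/25&-42/5\end{pmatrix},$$
a nontrivial Jordan block with eigenvalue $-84/5$. By Poincar\'e's theorem $\overline V$ is linearizable at
this point, so only one invariant analytic curve passes through it, namely $4\xi^3+27\eta^2=0$.
The curve $g_1(1,\xi,\eta)=0$ is invariant, and hence it misses $(\xi_0,\eta_0)$.

By \eqref{V-eq}, on the curve $\xi=\xi_0$, $\eta=\eta_0$ we have $z^{-1}V=\frac{24}5z\pa_z$. So the weight $d$ of
$g_1$ satisfies $\frac{24}5d=-12m$, which forces $d=m=0$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem A}

We will use the following observation for $A_4$ and for $D_4$. In these cases the normalization
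$\nu:\C^3\to\Si$ is a finite birational polynomial map, so there is a polynomial $\psi\ne0$ on $\C^3$ such that
\begin{equation}\label{psi-eq}
\text{every multiple of $\psi$ is of the form $\nu^*\chi$, for a polynomial $\chi\in\II^{N+1}$.}
\end{equation}
To find it, multiply a nonzero element of the conductor by the pullback of an element of $\II^{N+1}$
that does not vanish identically on $\Si$.

\medskip
\noindent
{\it Case 1: $f$ is not of type $D_4$.} Then $0$ lies in the closure of $\Si_{A_4}$. For simple
singularities this is seen from the Dynkin diagram, and every nonsimple singularity deforms to $E_6$.

Shrink $\La$ so that $\II^{N+1}$ is generated by bounded functions $g_1,\ldots,g_l$. Let $\EE$ be the
Banach space of $l$-tuples $(\beta_i)$ of bounded holomorphic $1$-forms on $\La$. We denote a tuple by
the associated form $\beta=\sum g_i\beta_i$. Let $\Pi_\beta$ be the gauge transform of $\Pi$ by $d\beta$
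(see \cite{SW}). This is the Poisson bracket with the same leaves as $\Pi$, whose leafwise symplectic form
is $\si+d\beta$ in place of $\si$. Since $d\beta\equiv0 \bmod \II^N$, it is defined in a neighborhood of
$\Sing\Si$, and $\Pi_\beta\equiv\Pi \bmod \II^N$.

Fix $p\in\Si_{A_4}$, and a ball $B$ centered at $p$ on which the decomposition of Lemma \ref{split-lem} holds,
with $\Pi_{\La'}=\Pi_0$. A small punctured disc $\{\xi=\eta=0,\ z\ne0\}\times\{0\}$ lies in
$\Si_{A_1A_2}$ and is a characteristic of $\Pi_\beta$ for every $\beta$. Fix a circle $|z|=\rho^{-5}$ in this disc,
inside $B$, and let $\hol_\beta$ be the holonomy of the characteristic foliation of $\Pi_\beta$ along it.
The Taylor coefficients of $\hol_\beta$ are holomorphic functions of $\beta\in\EE$. So the closed set
$$\EE_p=\{\beta\in\EE:\ \hol_\beta^5=\id\}$$
is either nowhere dense or all of $\EE$. We claim that it is nowhere dense.

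Suppose that $\EE_p=\EE$. The symplectic leaf through $p$ is $\La'\times S_0$, where $S_0$ is a leaf of $\Pi_S$.
Let $A$ be a thin annulus around $|\zeta|=\rho$, and let $T$ be a small ball in $\C^2\times S_0$, with
coordinates $(c,s)$. Formulas \eqref{leaf-eq} define an immersion
$$j:A\times T\to B\cap(\Si'\times S_0),$$
under which $\pa_\zeta$ is the characteristic direction of $\Pi$. So $j^*\si$ is the pullback of a symplectic
form $\si_T$ on $T$. The kernel of $j^*(\si+\epsilon\,d\beta)$ is spanned by
$\pa_\zeta+\epsilon Z+O(\epsilon^2)$, where $Z$ is tangent to $T$ and
$\iota_Z\si_T=-\iota_{\pa_\zeta}dj^*\beta$. The circle $|\zeta|=\rho$ covers our circle five times. Integrating
over it, we obtain the Poincar\'e--Pontryagin formula: the derivative of $\hol_{\epsilon\beta}^5$ at $\epsilon=0$ is,
up to sign, the Hamiltonian field of the function
$$M_\beta(c,s)=\oint_{|\zeta|=\rho}j^*\beta$$
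on $T$. By our assumption $M_\beta$ is constant. It is zero, because $\beta$ vanishes along $\Si_{A_1A_2}$.

By Cartan's Theorem B, any section of $\II^{N+1}\Omega^1$ over $B$ has the form $\sum g_i\beta_i$, with $\beta_i$
holomorphic on $B$. Approximating the $\beta_i$ by their Taylor polynomials, we see that $M_\beta=0$ for all such
sections. Apply this to the forms $\chi\,d\la_1$ pulled back from $\La'$, in the notation of Sec.\ \ref{A4-sec}.
Since $\nu^*\la_1=q-\frac35z^2$, property \eqref{psi-eq} gives
\begin{equation}\label{residue-eq}
\oint_{|\zeta|=\rho}z^aq^b\,\psi\cdot d(q-\tfrac35z^2)=0
\end{equation}
for all integers $a,b\ge0$, on every curve \eqref{leaf-eq} with small $c$.

For small $c$ this curve is defined in $\C^3$ for all $0<|\zeta|\le\rho$, and $z,q,r$ are meromorphic at $\zeta=0$.
Choose $c$ so that $c_1\ne0$ and $\psi$ is not identically zero on the curve. Then $z$ has order $-5$ at $\zeta=0$,
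while $q=z^2\xi$ has order $-10+14=4$. In particular, the form $\psi\cdot d(q-\frac35z^2)$ is nonzero.
Every integer can be written as $4b-5a$ with $a,b\ge0$. So for suitable $a,b$ the integrand in \eqref{residue-eq}
has a simple pole at $\zeta=0$ and no other poles in the disc. This contradiction proves the claim.

Now choose points $p_i\in\Si_{A_4}$ tending to $0$. By Baire's theorem, some $\beta\in\EE$ lies in none of the
sets $\EE_{p_i}$. The circle chosen for $p_i$ can be moved within its characteristic arbitrarily close to $p_i$,
and this replaces the holonomy by a conjugate. So the conclusion of Corollary \ref{hol-cor} fails for
$\Pi_\beta$ at every $p_i$. Hence the germ $\Pi'=\Pi_\beta$ is not equivalent to a VG bracket.

\medskip
\noindent
{\it Case 2: $f$ is of type $D_4$.} By Corollary \ref{Pi0-cor} we may assume that $\Pi=\Pi_0$. We describe $\Si$ using
the deformation
$$x^3+y^3+3txy-3s_1x-3s_2y+u,$$
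where $t,s_1,s_2,u$ have weights $2,4,4,6$. The bivector $\Pi_0$ has weight $-8$, so it is a combination of
$\pa_t\we\pa_u$, $\pa_{s_1}\we\pa_{s_2}$ and $t\pa_{s_i}\we\pa_u$. The first coefficient is nonzero.
The maps $(s_1,s_2)\mapsto(s_2,s_1)$ and $(s_1,s_2)\mapsto(e^{2\pi i/3}s_1,e^{-2\pi i/3}s_2)$ preserve $\Si$
and this coefficient. By Proposition \ref{lowest-prop} they preserve $\Pi_0$. So we can take $\Pi_0=\pa_t\we\pa_u$.

The normalization of $\Si$ has coordinates $x,y,t$, with $s_1=x^2+ty$ and $s_2=y^2+tx$. The conormal
direction to $\Si$ is
\begin{equation}\label{conormal-eq}
du+3xy\,dt-3x\,ds_1-3y\,ds_2.
\end{equation}
Fix a general value of $s=(s_1,s_2)$. Its preimage $C\subset\C^3$ is a smooth intersection of two quadrics in
${\mathbb P}^3$ with four points at infinity removed. So $\dim H^1(C)=5$.

The form $\psi\,dt$ is nonzero on $C$. Every class in $H^1(C)$ is represented by a regular algebraic $1$-form.
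We can make this form divisible by $\psi\,dt$, by subtracting the differential of a function with suitable jets
at the zeros of $\psi\,dt$. By \eqref{psi-eq}, there is thus a weighted homogeneous $\chi\in\II^{N+1}$ with
\begin{equation}\label{class-eq}
[\chi\,dt]\notin\langle[x\,dt],[y\,dt]\rangle\subset H^1(C).
\end{equation}
Set $b=\pa_u\chi\in\II^N$ and $\Pi'=(1+b)\Pi_0$. This is a Poisson bracket with the same leaves as $\Pi_0$.

Suppose that $\Pi'$ is equivalent to a VG bracket, hence to $\Pi_0$. Then $L_E\Pi'=\Pi'$ for a logarithmic
field $E=\sum E_i$, where $E_i$ has weight $i$. The terms of lowest weight give $E_0=-\eu/8$. If $b\ne0$, then
$b$ has some weight $m>0$, and the terms of weight $m-8$ give $L_{E_m}\Pi_0=\frac m8b\Pi_0$.
So there is a polynomial logarithmic field $v$ with $L_v\Pi_0=-b\Pi_0$ (if $b=0$, take $v=0$).

This equation says that the functions $v(s_i)$ depend only on $s$, and that $\pa_tv(t)+\pa_uv(u)=b$.
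Hence the form $\chi\,dt+v(t)\,du-v(u)\,dt$ is closed, and so exact, on each plane $s=\mathrm{const}$.
The covector \eqref{conormal-eq} kills both $v$ and the tangent vectors to $C$. Therefore on $C$ we have
$$v(t)\,du-v(u)\,dt=-3\bigl(v(s_1)x+v(s_2)y\bigr)dt.$$
This contradicts \eqref{class-eq}. \qed

\subsection{Proof of Theorem B}

We use the notation of Sec.\ \ref{A4-sec}. Let $\OO$, $\TT$ and $\Theta$ be the graded spaces of polynomial
functions, vector fields and logarithmic fields on $\La$. Let $J\subset\OO$ be the ideal of $\Si$; its generator has
weight $20$. For $w>0$ let $\ZZ_w$ be the space of closed $2$-forms of weight $w$ that restrict to zero on
$\Si_{2A_1}$. Set
$$\BB_w=\{L_v\si_0:\ v\in\Theta_{w-7}\}\subset\ZZ_w,$$
and let $\NN_w$ be any complement to $\BB_w$ in $\ZZ_w$. We first compute its dimension.

Let $R_w$ be the space of restrictions to $\Si_{2A_1}$ of all $2$-forms of weight $w$. For such a form $\tau$ we have
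$w\tau=d\iota_\eu\tau+\iota_\eu d\tau$. The last term restricts to zero, since $\eu$ is tangent to the surface
$\Si_{2A_1}$. So closed forms surject onto $R_w$. Identifying $1$-forms with vector fields by $\si_0$, we get
$$\dim\ZZ_w=\dim\TT_{w-7}-\dim\OO_w-\dim R_w.$$
A field in $\TT_{w-7}$ preserves $\si_0$ when it is the Hamiltonian field of some $g\in\OO_w$. This field is
logarithmic if and only if $V(\nu^*g)=0$. By Lemma \ref{integral-lem} this means that $g\in J$. So
$\dim\BB_w=\dim\Theta_{w-7}-\dim J_w$, and
$$\dim\NN_w=\dim(\TT/\Theta)_{w-7}-\dim(\OO/J)_w-\dim R_w.$$

The double root $a=3z/5$ generates $\C[z,q,r]$ as an $\OO$-algebra and satisfies $P'(a)=0$. So $1,a,a^2,a^3$ generate
it as an $\OO$-module, and $v\mapsto\varepsilon_a(v)$ identifies $(\TT/\Theta)_{w-7}$ with $\C[z,q,r]_{w-2}$.

Similarly, parametrize $\Si_{2A_1}$ by $P=(x-a)^2(x-b)^2(x+2a+2b)$. Its tangent plane is spanned by the vectors
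$\Pi_0(\varepsilon_a,\cdot)$ and $\Pi_0(\varepsilon_b,\cdot)$. Evaluation on them identifies $R_w$ with the part of
degree $w-4$ of the $\OO$-span of the polynomials $a^ib^j-a^jb^i$, where $0\le i,j\le3$. The monomials $a^ib^j$
with $i,j\le3$ generate $\C[a,b]$ over $\OO$, so this span consists of all skew-symmetric polynomials. Altogether,
\begin{align*}
\sum_{w>0}\dim\NN_w\,t^w&=\frac{t^2}{(1-t)(1-t^2)(1-t^3)}
-\Bigl(\frac{1-t^{20}}{\prod_{i=2}^5(1-t^i)}-1\Bigr)-\frac{t^5}{(1-t)(1-t^2)}\\
&=\frac{t^{11}-t^{15}-t^{16}+t^{20}}{\prod_{i=2}^5(1-t^i)}=\frac{t^{11}}{(1-t^2)(1-t^3)}.
\end{align*}

Now let $\si\in\prod_w\ZZ_w$ be symplectic. By the above, $\ZZ_w=0$ for $w<7$ and $\ZZ_7=\C\si_0$. Since $\si^2$ has a
nonzero term of weight $14$, the term of weight $7$ in $\si$ is nonzero. Using $\C^*$ we make it equal to $\si_0$.
Let $G_+$ be the group of exponentials of formal logarithmic fields with terms of positive weight.
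For $v\in\Theta_{w-7}$ with $w>7$, the element $\exp v$ changes $\si$ by $L_v\si_0$ plus terms of higher weight. So we reach a
normal form by induction on $w$.

For uniqueness, we first show that the group of formal automorphisms of $(\La,\Si)$ is $\C^*\ltimes G_+$.
An automorphism takes $\eu$ to a logarithmic field whose linear part has the same trace, that is, to $\eu$ plus terms of
positive weight. These terms can be removed by an element of $G_+$. So it is enough to consider an automorphism $\Phi$ that
preserves the grading. It preserves $\Si_{A_3}$ and $\Si_{A_1A_2}$, which are the $\C^*$-orbits of the points
$$(-10,20,-15,4)\quad\text{and}\quad(-15,-10,60,72).$$
After rescaling, $\Phi$ fixes the first point. Then it preserves $\la_1$ and $\la_2$, and so fixes the second point.
The functions $\Phi^*\la_3-\la_3\in\langle\la_3,\la_1^2\rangle$ and $\Phi^*\la_4-\la_4\in\langle\la_4,\la_1\la_2\rangle$
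vanish at both points, which forces them to be zero. Thus $\Phi=\id$.

The stabilizer of $\si_0$ in $\C^*$ is the group of seventh roots of unity. It remains to show that two normal forms
$\si$ and $\si'=\Phi^*\si$, with $\Phi\in G_+$, are equal. Write $\Phi=\exp(v+\dots)$, with leading term $v\in\Theta_m$.
Then $\si'-\si$ has no terms of weight below $m+7$. Its term of weight $m+7$ is $L_v\si_0$, which lies in
$\BB_{m+7}\cap\NN_{m+7}=0$. So $v$ is the $\si_0$-Hamiltonian field of some $g\in J$. The $\si$-Hamiltonian field of $g$
is logarithmic, preserves $\si$ and has leading term $v$. Composing with its flow, we can increase $m$ without changing
$\si$ or $\si'$. Repeating this, we get $\si'=\si$. \qed

\begin{rmk}\label{ranks-rmk}
A holomorphic symplectic germ with Lagrangian $\Si_{2A_1}$ has the same ranks as $\si_0$ on all strata. Only the surface
$\Si_{A_2}$ needs an argument. By Step 1 of the proof of Proposition \ref{lowest-prop}, the product of $\rho_Y$ with two
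linear forms is holomorphic on $Y$. Its value at $0$ depends only on the leading term of the bracket, which is a nonzero
multiple of $\Pi_0$. This value is nonzero by Step 2. So $\Si_{A_2}$ is symplectic near $0$.
\end{rmk}

\subsection{Proof of Theorem C}

Conditions (i)--(iii) are invariant under equivalence. They hold for $\Pi_0$, with $E=-\eu/(h+2)$, and hence for all VG
brackets, by Corollary \ref{Pi0-cor}.

Conversely, assume that $\Pi$ satisfies them. Condition (i) passes to the homogeneous components of $\Pi$. So by
Proposition \ref{lowest-prop},
$$\Pi=c\,\Pi_0+(\text{terms of weight greater than }{-h-2}).$$
The value of $\Pi(d\la_j,d\la_\mu)$ at $0$ depends only on the component of weight $-h-d_j\le-h-2$. Hence (ii) implies
that $c\ne0$. Comparing the terms of weight $-h-2$ in (iii), we find that $E$ equals $-\eu/(h+2)$ plus terms of positive
weight. By Lemma \ref{linear-lem}, after an equivalence we have $E=-\eu/(h+2)$. Then $\Pi$ is homogeneous of weight
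$-h-2$, so it is a nonzero multiple of $\Pi_0$. It is therefore equivalent to a VG bracket. \qed

\end{document}
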